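\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat\gamma}
\newcommand{\gmin}{\gamma_{\min}}
\newcommand{\gmax}{\gamma_{\max}}

\begin{document}

\title[Reflected stable processes in convex domains]{Reflected stable processes in convex domains: sharp density estimates and the governing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, up to constant factors, the transition density of a strictly stable L\'evy process with normal reflection in a bounded convex $C^{1,1}$ domain of $\R^d$. The index is any number in $(0,2)$, and the L\'evy density is only assumed comparable to the isotropic one. The transition density blows up at the boundary, with an exponent that depends on the direction of the normal. Off the diagonal it contains a term produced by two jumps, the first of which lands on the boundary. We then use these estimates to show that the density is the unique solution of a fractional diffusion equation with a nonlocal no-flux boundary condition.
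\end{abstract}

\maketitle

\section{Introduction}

Let $Y_t$ be a strictly stable L\'evy process in $\R^d$, $d\ge1$, with index $0<\alpha<2$, whose L\'evy measure has a density satisfying
\begin{equation}\label{nu}
\nu(v)\asymp |v|^{-d-\alpha}.
\end{equation}
We assume neither symmetry nor continuity of $\nu$. Given a bounded convex open set $\Om$ and a point $x\in\cl$, let
\begin{equation}\label{Zdef}
Z_t=x+Y_t+K_t
\end{equation}
solve the Skorokhod problem. That is, $Z_t$ stays in $\cl$, and $K_t$ is a process of locally bounded variation that acts only when $Z_t\in\bd$, and then along an inward normal. In particular $Z_t=\Pi(Z_{t-}+\Delta Y_t)$, where $\Pi$ is the nearest point projection onto $\cl$. This process goes back to Tanaka \cite{Tanaka}; see also \cite{AL}. On a half-line, the same construction gives the process reflected at its infimum.

When $Y_t$ is a Brownian motion, the transition density of $Z_t$ is the Neumann heat kernel. Baeumer, Kov\'acs, Meerschaert, Schilling and Straka \cite{BKMSS} found the analogue for a spectrally negative stable process on a half-line. Its density solves a fractional diffusion equation with the boundary condition $D^{\alpha-1}_{-y}p\,|_{y=0+}=0$. They computed this density numerically, and they suggested finding the densities and boundary conditions of other reflected stable processes. Much is now known in one dimension; see \cite{BKS,DS,KK,PZ}. The question of boundary conditions in higher dimensions is discussed in \cite{Def}. For the process \eqref{Zdef}, the associated backward Neumann problem has been solved in the viscosity sense \cite{BCGJ,BGJ} and probabilistically \cite{RS}. We know of no estimate of its transition density in a bounded domain of dimension $d\ge2$.

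This paper gives matching upper and lower bounds. Suppose that $\bd$ is of class $C^{1,1}$. Write $\delta(y)$ for the distance from $y\in\Om$ to $\bd$, $\bar y$ for a nearest boundary point, and $n$ for the inward unit normal. Put
\[
\gamma_y=\alpha\,\Pp\big(n(\bar y)\cdot Y_1>0\big)\in(0,1).
\]
Theorem \ref{main} shows that $Z_t$ has a continuous transition density, and that
\begin{equation}\label{HK}
p(t,x,y)\asymp\Big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Big)^{\gamma_y-1}
\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}
\Big(1+\frac{t\,|x-y|}{(t^{1/\alpha}+\delta(y))^{1+\alpha}}\Big)
\end{equation}
for all $0<t\le1$, $x\in\cl$ and $y\in\Om$. The middle factor is the size of the free density. The first factor is unbounded, and its exponent varies along the boundary unless $Y_t$ is symmetric. The last factor comes from paths that jump out of $\Om$, are projected to a point near $\bar y$, and then jump to $y$. It can be much larger than one. For example, if $|x-y|\asymp1$ and $\delta(y)=t^{1/\alpha}$, the density has order $t^{1-1/\alpha}$ rather than $t$. In Theorem \ref{forward} we use \eqref{HK} to identify the forward equation and its boundary condition, and to prove uniqueness.

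Sharp estimates are known for the killed isotropic process \cite{CKS}, and for symmetric reflected processes defined by Dirichlet forms, whose densities are comparable to the free one \cite{CaoChen,CK}. Two-jump terms arise for a different reason in \cite{CKSV}, where the jump kernel degenerates at the boundary. Other reflection rules are studied in \cite{BF,BK}. The process \eqref{Zdef} is not reversible, even when $Y_t$ is isotropic, because it jumps onto the boundary and leaves it continuously.

Our proof has two parts. A stopping time argument compares the semigroup at a point with a weighted space-time integral (Theorem \ref{mean}). This is a version for reflected processes of the time-insensitive Harnack estimates known in the whole space \cite{LW}. We then show that the weighted integral is conserved up to constants, by constructing singular super- and subsolutions of the forward equation (Section \ref{secB}). Barriers with direction-dependent exponents come from the Dirichlet problem \cite{DRSV,Jus}, and solutions that blow up like $\delta^{\alpha/2-1}$ are studied in \cite{Ab}. The new difficulty is to control the flux that such a function sends to each boundary point. The incoming and outgoing fluxes are both infinite, and only their difference is bounded.

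\bigskip\noindent
\textbf{Notation.} The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We extend $\delta$ to $\R^d$ as the signed distance, negative outside $\cl$. Surface measure on $\bd$ is $\sigma$ (counting measure if $d=1$). We set
\[
q(v)=(1+|v|)^{-d-\alpha},
\]
and fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. The positive and negative Riemann--Liouville derivatives $D^\gamma_s$ and $D^\gamma_{-s}$ have symbols $(ik)^\gamma$ and $(-ik)^\gamma$.

\section{The reflected stable process}\label{secR}

By strict stability there is a vector $b$ such that, for every $r>0$, the generator of $Y_t$ can be written as
\begin{equation}\label{L}
Lf(y)=r^{1-\alpha}b\cdot\nabla f(y)+\int\big[f(y+v)-f(y)-\I_{|v|\le r}\,v\cdot\nabla f(y)\big]\nu(v)\,dv .
\end{equation}
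Its formal adjoint $L^*$ is the generator of $-Y_t$. For a unit vector $n$, put $\gamma(n)=\alpha\Pp(n\cdot Y_1>0)$ and $\hg(n)=\gamma(-n)=\alpha-\gamma(n)$. The process $n\cdot Y_t$ is strictly stable with jumps of both signs. Hence both numbers lie in $(0,1)$, and the exponent $\Psi$ defined by $\Ee[e^{i\xi\cdot Y_1}]=e^{-\Psi(\xi)}$ satisfies
\begin{equation}\label{factor}
\Psi(kn)=|\Psi(n)|\,(-ik)^{\gamma(n)}(ik)^{\hg(n)},\qquad k\in\R;
\end{equation}
see \cite[Chapter VIII]{Bertoin}. In polar coordinates, $\Psi(\xi)$ is a linear function plus $\int\psi_\alpha(\xi\cdot\vartheta)\nu(\vartheta)\,d\vartheta$, where $\psi_\alpha(\mu)$ is a multiple of $|\mu|^\alpha$ on each half-line if $\alpha\ne1$, and also contains a term $\mu\log|\mu|$ if $\alpha=1$. Since $\psi_\alpha'$ is locally integrable and $\nu$ is bounded on the sphere, $\Psi$ is locally Lipschitz away from the origin. Therefore $\gamma$ is Lipschitz on the sphere, and its extreme values satisfy
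\begin{equation}\label{range}
(\alpha-1)_+<\gmin\le\gmax<1\wedge\alpha,\qquad \gmin+\gmax=\alpha .
\end{equation}

In this section $\Om$ is any bounded convex open set, and constants depend only on the law of $Y$. We use the following facts from \cite[Section 2]{Tanaka} and \cite{AL}. The Skorokhod problem in $\Om$ has a unique solution for each c\`adl\`ag input, and this solution is a measurable, nonanticipating function of the input. Two solutions driven by the same $Y$ from $x$ and $x'$ stay within distance $|x-x'|$. Consequently $Z_t$ is a strong Markov process, and its semigroup $T_tf(x)=\Ee^x[f(Z_t)]$ does not increase Lipschitz constants.

Let $Y^\ell$ be the process $Y$ with all jumps of length greater than $\ell$ removed, and let $Z^\ell$ be its reflection.

\begin{lemma}\label{exit}
For all $x\in\cl$ and $t,\ell,N>0$,
\[
\Pp^x\Big(\sup_{s\le t}|Z_s-x|\ge\ell\Big)\le Ct\ell^{-\alpha}
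\quad\text{and}\quad
\Ee^x\Big[\sup_{s\le1}|Z^1_s-x|^N\Big]\le C_N .
\]
\end{lemma}

\begin{proof}
By convexity $(Z_s-x)\cdot dK_s\le0$, and the same holds for $Z^\ell$. It\^o's formula then gives
\[
|Z^\ell_t-x|^2\le2\int_0^t(Z^\ell_{s-}-x)\cdot dY^\ell_s+\sum_{s\le t}|\Delta Y^\ell_s|^2 .
\]
Stop at the exit time $\tau$ of $Z^\ell$ from $B(x,\ell)$ and use \eqref{L} with $r=\ell$. We get $\ell^2\,\Pp^x(\tau\le t)\le C\ell^{2-\alpha}t$. The probability that $Y$ and $Y^\ell$ differ on $[0,t]$ is at most $Ct\ell^{-\alpha}$, and the first bound follows.

For $\ell=1$ we obtain $\Ee^x[e^{-\lambda\tau}]\le C/\lambda\le\frac12$ for a suitable $\lambda$. The jumps of $Z^1$ have length at most one, so $Z^1$ must exit $k$ successive unit balls in order to travel farther than $2k$. This happens before time $1$ with probability at most $e^\lambda2^{-k}$.
\end{proof}

It follows that $T_t$ is strongly continuous on $C(\cl)$. The next lemma is the backward equation in the interior of $\Om$.

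\begin{lemma}\label{back}
Let $f$ be Lipschitz on $\cl$, let $0\le t'<t$, and put $v=\int_{t'}^tT_sf\,ds$. Then for every $\varphi\in C^{1,1}_c(\Om)$,
\[
\int_\Om(T_tf-T_{t'}f)\,\varphi\,dy=\int_{\R^d}(v\circ\Pi)\,L^*\varphi\,dy .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of $x+Y$ from $\Om$. Then $Z_s=x+Y_s$ for $s<\tau$, and $Z_\tau=\Pi(x+Y_\tau)$. Let $u$ be Lipschitz and let $r\downarrow0$. Uniformly for $x$ in the support of $\varphi$, we have $\Pp(\tau\le r)=O(r)$. On $\{\tau\le r\}$, the conditional expectations at time $\tau$ of $u(Z_r)$ and of $u(\Pi(x+Y_r))$ both equal $u(Z_\tau)+o(1)$, uniformly, by Lemma \ref{exit}. Hence $T_ru(x)=\Ee[u(\Pi(x+Y_r))]+o(r)$. Since $\varphi$ lies in the domain of $L^*$ on $L^1(\R^d)$,
\[
\frac1r\int(T_ru-u)\varphi\,dy=\int u(\Pi y)\,\frac{\Ee[\varphi(y-Y_r)]-\varphi(y)}{r}\,dy+o(1)\longrightarrow\int(u\circ\Pi)L^*\varphi\,dy .
\]
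Take $u=T_sf$. The limit is continuous in $s$, so we may integrate it over $[t',t]$.
\end{proof}

For $f\ge0$ on $\cl$, define
\[
Qf(x)=\int_{\R^d}q(w-x)f(\Pi w)\,dw .
\]

\begin{theorem}\label{mean}
Let $f\ge0$ be a bounded Borel function. Then
\[
T_tf\ge c\int_0^tQT_sf\,ds\quad(0<t\le1),\qquad
T_tf\le C\int_0^tQT_sf\,ds\quad(\tfrac14\le t\le1).
\]
In particular, $T_tf(x)\le C\,T_tf(x')$ whenever $|x-x'|\le1$ and $\frac14\le t\le1$.
\end{theorem}

\begin{proof}
Choose $c_0>0$ with $c_0q\le\nu$, and mark each jump $v$ of $Y$ independently with probability $c_0q(v)/\nu(v)$. The first marked jump occurs at an exponential time $\zeta$. By the strong Markov property and the compensation formula,
\[
T_tf(x)\ge c_0\int_0^t\Ee^x\big[QT_{t-s}f(Z_{s-});\,\zeta\ge s\big]\,ds .
\]
By Lemma \ref{exit}, there is $C_0$ such that $\Pp^x(\zeta\ge s,\ |Z_{s-}-x|\le C_0)\ge c$ for all $s\le1$. On this event $q(w-Z_{s-})\ge cq(w-x)$ for all $w$. This proves the lower bound.

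For the upper bound, let $\ell(s)=(t-s)^{2/\alpha}\le1$, and now let $\zeta$ be the first time $s<t$ with $|\Delta Y_s|>\ell(s)$. Such jumps occur at rate $c_1(t-s)^{-2}$, so
\[
\Pp(\zeta\ge s)=\exp\Big(\frac{c_1}{t}-\frac{c_1}{t-s}\Big),
\]
and $\zeta<t$ almost surely. We have $\nu(v)\I_{|v|>\ell(s)}\le C\ell(s)^{-d-\alpha}q(v)$, and $Z_{s-}=Z^1_{s-}$ on $\{\zeta\ge s\}$. Also $q(w-y)\le(1+|y-x|)^{d+\alpha}q(w-x)$. Therefore
\begin{align*}
T_tf(x)&=\int_0^t\Ee^x\Big[\int_{|v|>\ell(s)}T_{t-s}f\big(\Pi(Z_{s-}+v)\big)\nu(v)\,dv;\ \zeta\ge s\Big]ds\\
&\le C\int_0^t\ell(s)^{-d-\alpha}\,\Ee^x\big[(1+|Z^1_{s-}-x|)^{d+\alpha};\,\zeta\ge s\big]\,QT_{t-s}f(x)\,ds .
\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{exit}, the coefficient of $QT_{t-s}f(x)$ is at most $C\ell(s)^{-d-\alpha}\Pp(\zeta\ge s)^{1/2}\le C$. The last assertion holds because $q(w-x)\asymp q(w-x')$.
\end{proof}

\section{Transition density of the reflected stable process}\label{secT}

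From now on we assume that, for some $R>0$, every point of $\bd$ lies on the boundary of a ball of radius $R$ contained in $\Om$. For a bounded convex set, this is equivalent to $C^{1,1}$ regularity.

\begin{theorem}\label{main}
Let $Y_t$ be a strictly stable process with index $0<\alpha<2$ that satisfies \eqref{nu}, and let $\Om\subset\R^d$ be a bounded convex $C^{1,1}$ domain. Then for all $t>0$ and $x\in\cl$, the law of $Z_t$ has a density $p(t,x,y)$, which is jointly continuous on $(0,\infty)\times\cl\times\Om$. It satisfies \eqref{HK} for $0<t\le1$, and
\begin{equation}\label{large}
p(t,x,y)\asymp\delta(y)^{\gamma_y-1}\qquad\text{for }t\ge1 .
\end{equation}
The constants depend only on $\Om$ and the law of $Y$. For $t\le(R/10)^\alpha$, the constants in \eqref{HK} depend on $\Om$ only through $\operatorname{diam}(\Om)/R$.
\end{theorem}

By scaling, the main task is to prove \eqref{HK} at $t=1$ under the normalization
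\begin{equation}\label{norm}
R\ge10,\qquad \operatorname{diam}(\Om)\le\Lambda R .
\end{equation}
Whenever \eqref{norm} is in force, constants depend only on $\Lambda$ and the law of $Y$.

We recall the standard geometry of such domains. The normal $n$ is $1/R$-Lipschitz on $\bd$. On $\{\delta<R\}$ the point $\bar y$ is unique, $\nabla\delta(y)=n(\bar y)$, and $|\nabla^2\delta|\le1/(R-\delta)$. In the coordinates $y=z+sn(z)$, with $z\in\bd$ and $s<R$,
\begin{equation}\label{coord}
dy=J(z,s)\,ds\,\sigma(dz),\qquad J(z,s)=\prod_{i=1}^{d-1}\big(1-s\kappa_i(z)\big),\quad0\le\kappa_i\le1/R .
\end{equation}
Every ball of radius $r$ has $\sigma$-measure at most $Cr^{d-1}$. It has $\sigma$-measure at least $cr^{d-1}$ if its center lies on $\bd$ and $r\le\operatorname{diam}(\Om)$. Finally, $|\Om\cap B(y,1)|\ge c$ for $y\in\cl$.

Assume \eqref{norm}, fix $x\in\cl$, and define
\begin{gather*}
a(y)=a_x(y)=(1+|y-x|^2)^{(1-d-\alpha)/2},\qquad W(y)=(1\wedge\delta(y))^{\gamma_y-1},\\
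G(y)=q(y-x)+a(y)(1+\delta(y))^{-1-\alpha},\qquad G^*(w)=\int_\Om q(w-y)G(y)\,dy .
\end{gather*}
Here $a$ and $G^*$ are defined on $\R^d$, and $W$ and $G$ on $\Om$. At $t=1$, the right side of \eqref{HK} is comparable to $W(y)G(y)$. Note that $G\le Ca$, that $G\asymp a$ on $\{0<\delta\le2\}$, and that $|\nabla a|+|\nabla^2a|\le Ca$. For $v\ge0$ on $\cl$, put
\[
M(v)=\int_\Om vG\,dy+\int_{\bd}va\,d\sigma .
\]

By \eqref{range} and \eqref{coord}, the integral of $W$ over any unit ball is at most $C$. Suppose that $k\ge0$ satisfies $k(y)\le Ck(y')$ for all $y,y'\in\Om$ with $|y-y'|\le1$. Bounding $k(y)$ by its average over $\Om\cap B(y,1)$ and using Fubini's theorem, we get
\begin{equation}\label{avg}
\int_\Om kW\,dy\le C\int_\Om k\,dy .
\end{equation}

\begin{lemma}\label{conv}
Assume \eqref{norm}, and let $v\ge0$ be a Borel function on $\cl$. Then
\begin{gather}
Qv(x)\asymp\int_\Om q(y-x)v(y)\,dy+\int_{\bd}va\,d\sigma,\label{Q1}\\
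G(y)\asymp q(y-x)+\int_{\bd}a(z)q(y-z)\,\sigma(dz),\qquad y\in\Om,\label{Q2}\\
G^*\le Ca\ \text{ on }\R^d,\qquad G^*\le CG\ \text{ on }\Om,\qquad\int_{\R^d}(v\circ\Pi)\,G^*\,dw\le CM(v).\label{Q3}
\end{gather}
\end{lemma}

\begin{proof}
Let $z\in\bd$, $s>0$ and $r=1+|x-z|\le CR$. Since $(x-z)\cdot n(z)\ge0$, we have $q(z-sn(z)-x)\asymp(r+s)^{-d-\alpha}$. Also $1\le J(z,-s)\le C(1+s/r)^{d-1}$. Integrating in $s$ gives \eqref{Q1}.

The upper bound on $\sigma$ gives
\[
\int_{\bd}a\,d\sigma\le C,\qquad\int_{\bd}q(y-z)\,\sigma(dz)\le C(1+\delta(y))^{-1-\alpha}.
\]
Splitting the integral in \eqref{Q2} according to whether $|z-x|\ge|x-y|/2$ shows that it is at most $CG(y)$. Conversely, if $\delta(y)\le|x-y|$, the ball $B(\bar y,1+\delta(y))$ contributes at least $ca(y)(1+\delta(y))^{-1-\alpha}$ to this integral. If $\delta(y)>|x-y|$, then $G(y)\le Cq(y-x)$. This proves \eqref{Q2}.

The same splitting, together with $\int_{B(x,r)}a\,dy\le Cr$, gives
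\[
q*q\le Cq,\qquad q*a_x\le Ca_x,\qquad\int_{\bd}a_x(z')a_z(z')\,\sigma(dz')\le Ca_x(z)
\]
for all $x,z$. With $G\le Ca$ and \eqref{Q2}, these imply the first two bounds in \eqref{Q3}. They also imply $\int_\Om G(y)a_z(y)\,dy\le Ca(z)$. The last integral in \eqref{Q3} equals $\int_\Om G\,Qv\,dy$. Apply \eqref{Q1} at each point $y$ to bound it by $CM(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First assume \eqref{norm}. Let $f\ge0$ be Lipschitz and put $u_t=T_tf$. Lemma \ref{mass} below shows that
\begin{equation}\label{cons}
\int_\Om u_tWG\,dy\asymp\int_\Om fWG\,dy\quad(0\le t\le1),\qquad
\int_0^1\!\!\int_{\bd}u_ta\,d\sigma\,dt\le C\int_\Om fWG\,dy .
\end{equation}
By Theorem \ref{mean}, \eqref{Q1} and \eqref{cons},
\[
u_1(x)\le C\int_0^1M(u_t)\,dt\le C\int_\Om fWG\,dy .
\]
For the reverse inequality, apply the lower bound of Theorem \ref{mean} twice. Then use \eqref{Q1}, \eqref{Q2} and the bound $\int_\Om q(w-x)q(y-w)\,dw\ge cq(y-x)$. This gives
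\[
u_1(x)\ge c\int_0^1(1-t)\,Q^2u_t(x)\,dt\ge c\int_{1/4}^{1/2}\!\int_\Om u_tG\,dy\,dt .
\]
By the last assertion of Theorem \ref{mean}, we may take $k=u_tG$ in \eqref{avg}. Together with \eqref{cons}, this yields $u_1(x)\ge c\int fWG\,dy$. Since $f$ is arbitrary, the law of $Z_1$ is comparable to the measure $WG\,dy$. In particular, it does not charge $\bd$.

Now let $\Om$ be general and put $t_0=(R/10)^\alpha$. For $t\le t_0$, the process $t^{-1/\alpha}Z_{ts}$, $s\ge0$, is the reflected stable process in $t^{-1/\alpha}\Om$. This domain satisfies \eqref{norm} with $\Lambda=\operatorname{diam}(\Om)/R$. Hence a density exists and satisfies \eqref{HK} for almost every $y$. At time $t_0$ the density is comparable to $\delta(y)^{\gamma_y-1}$, uniformly in $x$. By the Markov property the same is true for all $t\ge t_0$. This proves \eqref{HK} and \eqref{large} almost everywhere.

It remains to find a continuous version. Let $g_r$ be the density of $Y_r$, which is bounded and uniformly continuous. Applying the upper bound in the balls $B(0,R)$ with $x=0$ and letting $R\to\infty$ recovers the known estimate $g_r(v)\le Cr|v|^{-d-\alpha}$. Fix a closed ball $B\subset\Om$, a point $w\in\cl$, and a small $r>0$. The processes $Z$ and $w+Y$ started at $w$ agree until they first leave $\Om$. By the strong Markov property and the two upper bounds, the paths that leave $\Om$ by time $r$ contribute a density of at most $C_Br$ on $B$, for either process. Thus $|p(r,w,y)-g_r(y-w)|\le C_Br$ for almost every $y\in B$. Consequently
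\[
\big|p(t,x,y)-\Ee^x[g_r(y-Z_{t-r})]\big|\le C_Br
\]
for $t>r$ and almost every $y\in B$. The expectation is jointly continuous in $(t,x,y)$. It therefore converges locally uniformly as $r\downarrow0$, and the limit is a continuous version of $p$. The right sides of \eqref{HK} and \eqref{large} are comparable to continuous functions of $y$, so the bounds hold everywhere.
\end{proof}

\begin{corollary}
The process $Z_t$ has a unique stationary law. Its density satisfies
\[
p_\infty(y)\asymp\delta(y)^{\gamma_y-1},\qquad
\sup_{x,y}\Big|\frac{p(t,x,y)}{p_\infty(y)}-1\Big|\le Ce^{-ct}\quad(t\ge1).
\]
Moreover, the semigroup $T_t$ is analytic on $C(\cl)$.
\end{corollary}

\begin{proof}
The lower bound in \eqref{large} is Doeblin's condition. It gives a unique stationary law and exponential convergence in total variation. Integrating $p(1,w,y)$ in $w$ and using \eqref{large} gives both displayed estimates. Next, \eqref{HK} shows that $p(2t,x,y)\ge cp(t,x,y)$ for $t\le\frac12$, so that $\|T_{2t}-T_t\|\le2(1-c)$. By a theorem of Beurling \cite{Beurling}, a strongly continuous semigroup is analytic if $\limsup_{t\downarrow0}\|P(T_t)\|<\max_{|z|=1}|P(z)|$ for some polynomial $P$. Take $P(z)=z^2-z$.
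\end{proof}

\begin{remark}
Condition \eqref{nu} is necessary for \eqref{HK}, because $t^{-1}p(t,x,y)$ converges vaguely to $\nu(y-x)$ on $\Om\setminus\{x\}$. Thus the theorem does not cover one-sided processes such as the one in \cite{BKMSS}. Some regularity of $\bd$ is also needed. Let $Y_t$ be isotropic, and let $z$ be a vertex of a convex polygon in the plane. Jumps land exactly on $z$ at a rate bounded below, so Lemma \ref{exit} gives $\Pp^x(|Z_1-z|<\eps)\ge c\eps^\alpha$. The estimate \eqref{HK} would give the smaller order $\eps^{1+\alpha/2}$.
\end{remark}

\section{The forward equation}\label{secF}

In this section constants may depend on $\Om$. Put
\[
m(y)=1+\int_{1\wedge\delta(y)}^1s^{-\alpha}\,ds,\qquad y\in\Om .
\]
Suppose that a function $V$ on $\R^d$ has supremum norm and Lipschitz constant at most $1$. Taking $r=\delta(y)/2$ in \eqref{L} shows that
\begin{equation}\label{Lbound}
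|\nabla^2V|\le1/\delta(y)\ \text{ on }B(y,\delta(y)/2)\quad\Longrightarrow\quad|LV(y)|\le Cm(y).
\end{equation}
In particular, $A\varphi:=L(\varphi\circ\Pi)$ satisfies $|A\varphi|\le C_\varphi m$ on $\Om$ for every $\varphi\in C^{1,1}_b(\R^d)$.

Let $\mu$ be a finite signed measure on $\cl$. We consider functions $u\in C((0,\infty);L^1(\Om))$, extended by zero outside $\Om$, such that $\int_0^T\!\int_\Om|u|\,m\,dy\,dt<\infty$ for all $T$. We call such a function a \emph{solution of the forward problem} if $u(t,y)\,dy\to\mu$ weakly as $t\downarrow0$,
\begin{equation}\label{F1}
\partial_tu=L^*u\quad\text{in the sense of distributions on }(0,\infty)\times\Om,
\end{equation}
and for every $\varphi\in C_b^2(\R^d)$,
\begin{equation}\label{F2}
\lim_{\eps\downarrow0}\big\langle L^*u(t),\,\chi(\delta/\eps)\,\varphi\circ\Pi\big\rangle=0\quad\text{in the sense of distributions in }t>0 .
\end{equation}
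Here $\langle L^*u,V\rangle$ means $\int_\Om u\,LV\,dy$. The pairing in \eqref{F2} is the net rate at which the free dynamics would move mass into the exterior and a thin inner collar, with exterior mass credited to its projection. So \eqref{F2} says that no part of the boundary gains or loses mass.

\begin{theorem}\label{forward}
Under the assumptions of Theorem \ref{main}, the forward problem has exactly one solution, namely $u(t,y)=\int p(t,x,y)\,\mu(dx)$. Furthermore, the process $K_t$ in \eqref{Zdef} has no continuous part.
\end{theorem}

\begin{proof}
We first show that \eqref{F1}, \eqref{F2} and the initial condition are together equivalent to
\begin{equation}\label{weak}
\int_\Om u(t)\varphi\,dy=\int\varphi\,d\mu+\int_0^t\!\!\int_\Om u(s)A\varphi\,dy\,ds\quad\text{for all }\varphi\in C_b^2(\R^d),\ t>0 .
\end{equation}
Clearly \eqref{weak} implies \eqref{F1} and the initial condition. If \eqref{F1} holds, then by mollification it holds for test functions in $C_c^{1,1}(\Om)$. Test it with $(1-\chi(\delta/\eps))\varphi$. The pairing in \eqref{F2} then equals
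\[
\int_\Om uA\varphi\,dy-\frac d{dt}\int_\Om u\,(1-\chi(\delta/\eps))\varphi\,dy ,
\]
and the equivalence follows as $\eps\downarrow0$.

\emph{Existence.} Choose $\kappa$ with $(\alpha-1)_+<\kappa<\gmin$, so that $m\le C\delta^{-\kappa}$. Put $r=t^{1/\alpha}$, for small $t$. On $\{\delta(y)<r\}$, the estimate \eqref{HK} gives
\[
p(t,x,y)\le C(\delta(y)/r)^{\gmin-1}r^{-d}(1+|x-y|/r)^{1-d-\alpha}.
\]
By \eqref{coord}, it follows that $\Ee^x[m(Z_t)]\le Ct^{-\kappa/\alpha}$. Since $\kappa<\alpha$,
\begin{equation}\label{mint}
\sup_x\Ee^x\int_0^Tm(Z_s)\,ds<\infty .
\end{equation}
Together with the continuity of $p$ and dominated convergence, this shows that the proposed solution lies in the required class.

Let $\varphi\in C_b^{1,1}(\R^d)$, and let $K^c$ be the continuous part of $K$. It\^o's formula applies to $\varphi$ by mollification, since $Z$ has no continuous martingale part. It reads
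\begin{multline*}
\varphi(Z_t)-\varphi(x)=\int_0^t\nabla\varphi(Z_{s-})\cdot dY^1_s+\int_0^t\nabla\varphi(Z_s)\cdot dK^c_s\\
+\sum_{s\le t}\big[\varphi(\Pi(Z_{s-}+\Delta Y_s))-\varphi(Z_{s-})-\I_{|\Delta Y_s|\le1}\Delta Y_s\cdot\nabla\varphi(Z_{s-})\big],
\end{multline*}
where $Y^1$ is the truncated process of Section \ref{secR}. The sum of the absolute values of the terms in brackets has compensator at most $C_\varphi\int_0^tm(Z_s)\,ds$. By \eqref{mint} we may take expectations:
\begin{equation}\label{Ito}
T_t\varphi(x)-\varphi(x)=\Ee^x\int_0^tA\varphi(Z_s)\,ds+\Ee^x\int_0^t\nabla\varphi(Z_s)\cdot dK^c_s .
\end{equation}
Take $\varphi_\eps=\eps\,\xi(\delta/\eps)$, where $\xi\in C_c^\infty(-1,1)$ and $\xi'(0)=1$. Then $\nabla\varphi_\eps=n$ on $\bd$, so the last term in \eqref{Ito} is the expected total variation of $K^c$ on $[0,t]$. As $\eps\downarrow0$, we have $\varphi_\eps\to0$ uniformly and $A\varphi_\eps\to0$ pointwise on $\Om$. Also $|A\varphi_\eps|\le Cm$ by \eqref{Lbound}. Dominated convergence gives $K^c=0$. Integrating \eqref{Ito} against $\mu$ now gives \eqref{weak}.

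\emph{Uniqueness.} Let $u$ satisfy \eqref{weak} with $\mu=0$. Fix $T,h>0$ and a Lipschitz function $f$. For $0\le s\le T$, put
\[
V_s=\Big(\int_{T-s}^{T-s+h}T_rf\,dr\Big)\circ\Pi,\qquad V^k_s=j_k*V_s ,
\]
where $j_k$ is a standard mollifier supported in $B(0,1/k)$. The functions $V_s$ are uniformly Lipschitz, and $s\mapsto V^k_s$ is continuously differentiable in $C_b^2(\R^d)$, with $\partial_sV_s^k$ bounded uniformly in $k$. Thus \eqref{weak} and Fubini's theorem give
\[
\int_\Om u(T)V^k_T\,dy=\int_0^T\!\!\int_\Om u(s)\,(\partial_sV_s^k+AV_s^k)\,dy\,ds .
\]
On $\{\delta\le1/k\}$, we have $|AV^k_s|\le Cm$ by \eqref{Lbound}, because $|\nabla^2V_s^k|\le Ck$. On $\{\delta>1/k\}$, Lemma \ref{back} shows that $\partial_sV^k_s+LV^k_s=0$. There $\partial_sV^k_s+AV^k_s=L(V^k_s\circ\Pi-V^k_s)$. The function $V^k_s\circ\Pi-V^k_s$ vanishes on $\Om$ and is uniformly Lipschitz. It is $O(1/k)$ because $V_s\circ\Pi=V_s$. Hence $\partial_sV^k_s+AV^k_s$ is bounded by $Cm$ and tends to zero pointwise on $\Om$. We conclude that $\int u(T)V_T\,dy=0$. Divide by $h$ and let $h\downarrow0$ to get $\int u(T)f\,dy=0$. Thus $u(T)=0$.
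\end{proof}

\begin{remark}
On the half-line, with $L^*=D^\alpha_{-y}$ and $\varphi=1$, a formal integration by parts turns \eqref{F2} into the boundary condition $D^{\alpha-1}_{-y}u(t,0+)=0$ of \cite{BKMSS}. Note also that the test functions in \eqref{weak} satisfy no boundary condition. Unlike the Brownian case, all of the reflection is accomplished by projecting jumps.
\end{remark}

\section{Boundary estimates}\label{secB}

It remains to prove \eqref{cons}. Throughout this section we assume \eqref{norm}, fix $x\in\cl$, and use the notation of Section \ref{secT}. By \eqref{range}, we can fix $\eta>0$ such that
\[
\beta:=\gmax+2\eta<1\wedge\alpha .
\]
In particular $2\beta<1+\alpha$.

Let $L_n^*$ be the generator of the real process $-n\cdot Y_t$. Write $\gamma=\gamma(n)$ and $\hg=\hg(n)$. By \eqref{factor}, $L_n^*=-|\Psi(n)|D^{\hg}_{-s}D^\gamma_s$. For $0<\lambda<1$ we have
\[
D_s^\gamma s_+^{\gamma-\lambda}=\frac{\Gamma(1+\gamma-\lambda)}{\Gamma(1-\lambda)}s_+^{-\lambda},\qquad
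D^{\hg}_{-s}s_+^{-\lambda}=\frac{\Gamma(\hg+\lambda)}{\Gamma(\lambda)}s^{-\hg-\lambda}\quad(s>0).
\]
Also $D^\gamma_ss_+^{\gamma-1}$ is a point mass at the origin, whose negative derivative vanishes on $s>0$. Taking $\lambda=1-\hg-\eta\in(\eta,1-\eta)$, we obtain, uniformly in $n$,
\begin{equation}\label{power}
L_n^*s_+^{\gamma-1}=0,\qquad -L_n^*s_+^{\alpha+\eta-1}\asymp s^{\eta-1}\qquad(s>0).
\end{equation}

The function $z\mapsto\gamma_z$ is Lipschitz on $\bd$. Let $\theta_1:\R^d\to[\gmin,\gmax]$ be its Whitney extension \cite[Chapter VI, Section 2]{Stein}. It is Lipschitz on $\R^d$ and smooth off $\bd$, with $|\nabla\theta_1|\le C$ and $|\nabla^2\theta_1|\le C/|\delta|$. Let $\theta_2$ be the constant $\alpha+\eta$. For $j=1,2$ and $0<\eps\le\frac14$, define on $\Om$
\[
h_j=a\,\chi(\delta)\,\delta^{\theta_j-1},\qquad h_j^\eps=(1-\chi(\delta/\eps))\,h_j ,
\]
and extend these functions by zero. Then $h_j^\eps\in C_c^{1,1}(\Om)$. Since $|\theta_1(y)-\gamma_y|\le C\delta(y)$, we have $h_2\le h_1\le CWG$, and $h_1\asymp WG$ on $\{0<\delta\le\frac12\}$. For $z\in\bd$, the corresponding one-dimensional profile is
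\[
F_z(s)=\chi(s)\,(1-\chi(s/\eps))\,s_+^{\theta_j(z)-1}.
\]
We also allow $\eps=0$, which means that the factor involving $\eps$ is omitted. In all cases $F_z$ is supported in $[0,1]$, and $|F_z^{(k)}(s)|\le Cs^{\gamma_z-1-k}$ for $s>0$ and $k\le2$.

\begin{lemma}\label{flat}
Let $j=1,2$ and $0\le\eps\le\frac14$. If $z\in\bd$, $n=n(z)$ and $w=z+sn$ with $0<|s|\le1$, then
\[
\big|L^*h_j^\eps(w)-a(z)L_n^*F_z(s)\big|\le Ca(z)|s|^{2\eta-1}.
\]
\end{lemma}

\begin{proof}
Put $S=|s|$, $\gamma=\gamma_z$, $\hg=\alpha-\gamma$ and $\delta_0(y)=n\cdot(y-z)$. We must bound $L^*E(w)$, where
\[
E=h_j^\eps-a(z)\,F_z\circ\delta_0 .
\]
Let $\psi(t)=\chi(t)-\chi(2t)$, which is supported in $[\frac14,1]$. Let $r$ run through $S,2S,4S,\dots,r_0$, where $1\le r_0<2$. We split $E(w+v)$ using
\[
1=\chi(2|v|/S)+\sum_r\psi(|v|/r)+\big(1-\chi(|v|/r_0)\big).
\]

\emph{The far part.} Here $|v|\ge\frac12$. By \eqref{avg} and \eqref{Q3}, the contribution is at most
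\[
C\int_\Om q(w-y)W(y)G(y)\,dy+Ca(z)\int F_z(t)\,dt\le Ca(z).
\]

\emph{The near part.} If $s<0$, then $E=0$ on $B(w,S/2)$. Let $s>0$ and write $y=w+Sv$ with $|v|\le\frac12$. As functions of $v$, the triples
\[
\big(a(y)/a(z),\ \delta(y)/S,\ \theta_j(y)\big)\quad\text{and}\quad\big(1,\ \delta_0(y)/S,\ \theta_j(z)\big)
\]
differ by $O(S)$ in the $C^{1,1}$ norm. The map
\[
(\xi,t,\theta)\mapsto\xi\,\chi(St)(1-\chi(St/\eps))(St)^{\theta-1}
\]
has derivatives up to order three bounded by $CS^{\gamma-1}(1+|\log S|)^3$, for bounded $\xi$ and $\theta$ with $\theta\ge\gamma-CS$, and $\frac12\le t\le\frac32$. Hence $v\mapsto E(w+Sv)$ has $C^{1,1}$ norm at most $Ca(z)S^\gamma(1+|\log S|)^3$ on $\{|v|\le\frac12\}$. By scaling, the near part contributes at most
\begin{equation}\label{near}
Ca(z)S^{-\hg}(1+|\log S|)^3 .
\end{equation}
This is at most $Ca(z)S^{2\eta-1}$, since $\hg\le\gmax<1-2\eta$.

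\emph{Freezing the coefficients.} The part at scale $r$ is $\int E(w+v)\,\omega(v)\,dv$, where $\omega(v)=\psi(|v|/r)\nu(-v)$. For $y\in\Om\cap B(w,r)$ we have $|y-z|\le2r$. With $\gamma'=\max\{\gmin,\gamma-Cr\}$, it follows that
\[
|h_j^\eps(y)-a(z)F_z(\delta(y))|\le Ca(z)\,r\,\delta(y)^{\gamma'-1}(1+|\log\delta(y)|).
\]
By \eqref{coord} and $r^{\gamma'}\le Cr^\gamma$, this difference contributes at most $Ca(z)r^{-\hg}(1+|\log r|)$. The sum over $r$ is again bounded by \eqref{near}.

\emph{The effect of curvature.} What remains at scale $r$ is
\begin{equation}\label{curv}
a(z)\int F_z(\lambda)\,\big[N(\lambda)-N_0(\lambda)\big]\,d\lambda ,
\end{equation}
where $N$ and $N_0$ are the densities of the images of $\omega(v)\,dv$ under $v\mapsto\delta(w+v)$ and $v\mapsto s+n\cdot v$. We claim that, for almost every $\lambda$,
\begin{equation}\label{NN}
|N(\lambda)-N_0(\lambda)|\le Cr^{-1-\alpha}\min\{1,\ r^2/|\lambda-s|\}.
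\end{equation}
Both densities are at most $Cr^{-1-\alpha}$, by \eqref{coord}. So we may assume that $|\lambda-s|>100r^2$.

In polar coordinates $v=t\vartheta$, homogeneity of $\nu$ gives
\[
\omega(v)\,dv=\nu(-\vartheta)\,\Theta(t)\,dt\,d\vartheta,\qquad\Theta(t)=\psi(t/r)t^{-1-\alpha},
\]
and $|\Theta|+r|\Theta'|\le Cr^{-1-\alpha}$. Fix $\vartheta$ and put $\mu=n\cdot\vartheta$. Let $f(t)=\delta(w+t\vartheta)$ for $0\le t\le r$, and continue $f$ with slope $\mu$ outside this interval. Since $|\nabla^2\delta|\le1$ on $B(w,2)$,
\[
|f'(t)-\mu|\le r,\qquad|f(t)-s-\mu t|\le r^2 .
\]
The ray in direction $\vartheta$ contributes to $N(\lambda)$ or $N_0(\lambda)$ only if $|\lambda-s-\mu t|\le r^2$ for some $t\in[r/4,r]$. This forces $|\mu|\asymp|\lambda-s|/r$ and $|\mu|\ge99r$. The set of such directions has spherical measure at most $C|\lambda-s|/r$.

For each such direction $f$ is strictly monotone. Define $t_1,t_2$ by $f(t_1)=\lambda=s+\mu t_2$, so that $|t_1-t_2|\le r^2/|\mu|$. The contributions of the ray to the two densities differ by
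\[
\nu(-\vartheta)\,\Big|\frac{\Theta(t_1)}{|f'(t_1)|}-\frac{\Theta(t_2)}{|\mu|}\Big|\le\frac{Cr^{-\alpha}}{\mu^2}.
\]
Integrating over these directions gives the bound $Cr^{1-\alpha}/|\lambda-s|$, which proves \eqref{NN}.

Now use $\min\{1,u\}\le u^\beta$ and $\gamma+2\eta\le\beta<1$. The absolute value of \eqref{curv} is at most
\[
Ca(z)\,r^{2\beta-1-\alpha}\int_0^\infty\lambda^{\gamma-1}|\lambda-s|^{-\beta}\,d\lambda\le Ca(z)\,r^{2\beta-1-\alpha}S^{\gamma-\beta}.
\]
Since $2\beta<1+\alpha$, the sum over $r$ is at most $Ca(z)S^{\beta-\hg-1}\le Ca(z)S^{2\eta-1}$.
\end{proof}

The cutoff $\chi(s)$ changes the quantities in \eqref{power} by a bounded amount on $0<s\le1$, because both exponents are smaller than $\alpha$. Thus Lemma \ref{flat} with $\eps=0$ shows that, on the layer $\Sigma=\{0<\delta<1\}$,
\[
|L^*h_1|\le Ca\,\delta^{2\eta-1},\qquad
-Ca\,\delta^{\eta-1}\le L^*h_2\le a\,(-c\,\delta^{\eta-1}+C\delta^{2\eta-1}).
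\]
In particular,
\begin{equation}\label{sign}
|L^*h_j|\le Ca\,\delta^{\eta-1},\qquad L^*(\tfrac12h_2\pm h_1)\le CG\qquad\text{on }\Sigma .
\end{equation}
The next lemma shows that $h_1$ and $h_2$ have bounded net flux at the boundary.

\begin{lemma}\label{flux}
Let $f\ge0$ be Lipschitz, $u_t=T_tf$, $0\le t'<t$ and $v=\int_{t'}^tu_s\,ds$. Then for $j=1,2$,
\[
\Big|\int_\Om(u_t-u_{t'})h_j\,dy-\int_\Sigma v\,L^*h_j\,dy\Big|\le CM(v).
\]
\end{lemma}

\begin{proof}
Let $0<\eps\le\frac14$. Outside $\Om$ we have $\Pi y=\bar y$. So Lemma \ref{back} and \eqref{coord} give
\begin{multline}\label{three}
\int_\Om(u_t-u_{t'})h_j^\eps\,dy=\int_{|\delta|\ge1}(v\circ\Pi)L^*h_j^\eps\,dy+\int_{\bd}vB_\eps\,d\sigma\\
+\int_\Sigma\big(v(y)-v(\bar y)\big)L^*h_j^\eps(y)\,dy,
\end{multline}
where
\[
B_\eps(z)=\int_{-1}^1L^*h_j^\eps(z+sn(z))\,J(z,s)\,ds .
\]
On $\{\delta\ge\frac12\}$, the function $h_j^\eps$ and its first two derivatives are bounded by $CG$. Together with $h_j^\eps\le CWG$ and \eqref{avg}, this gives $|L^*h^\eps_j|\le CG^*$ on $\{|\delta|\ge1\}$. By \eqref{Q3}, the first term on the right of \eqref{three} is at most $CM(v)$ in absolute value.

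Write $n=n(z)$. Splitting the jumps at length $|s|/2$ and using the bounds on $F_z$, we find, uniformly in $\eps$,
\begin{equation}\label{LF}
|L_n^*F_z(s)|\le C|s|^{-1-\hg(n)}\quad(0<|s|\le1),\qquad|L_n^*F_z(s)|\le C|s|^{-1-\alpha}\quad(|s|\ge1).
\end{equation}
Since $F_z\in C_c^\infty(\R)$, we have $\int_\R L_n^*F_z\,ds=0$. The second bound in \eqref{LF} therefore gives $|\int_{-1}^1L_n^*F_z\,ds|\le C$. Now use Lemma \ref{flat} and $|J(z,s)-1|\le C|s|$ to get
\[
|B_\eps(z)|\le Ca(z)\Big(1+\int_{-1}^1|s|^{-\hg(n)}\,ds+\int_{-1}^1|s|^{2\eta-1}\,ds\Big)\le Ca(z).
\]
So the second term is also at most $CM(v)$ in absolute value.

Since $v$ is Lipschitz, Lemma \ref{flat} and \eqref{LF} bound the integrand of the third term by a multiple of $\delta^{-\gmax}$, uniformly in $\eps$. Also $L^*h_j^\eps\to L^*h_j$ pointwise on $\Om$ as $\eps\downarrow0$. Hence the third term converges to $\int_\Sigma(v(y)-v(\bar y))L^*h_j(y)\,dy$. Finally, \eqref{sign} and \eqref{coord} give
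\[
\int_\Sigma v(\bar y)\,|L^*h_j(y)|\,dy\le C\int_{\bd}va\,d\sigma .
\]
Let $\eps\downarrow0$ in \eqref{three} to finish the proof.
\end{proof}

To turn a bounded flux into a flux with a definite sign, we add or remove a small amount of mass close to the boundary.

\begin{lemma}\label{mass}
The estimates \eqref{cons} hold for every Lipschitz function $f\ge0$.
\end{lemma}

\begin{proof}
Let $u_t$, $t'$, $t$ and $v$ be as in Lemma \ref{flux}, and write $I[h]=\int_\Om(u_t-u_{t'})h\,dy$. Lemma \ref{flux} and \eqref{sign} give
\begin{equation}\label{I1}
I[\tfrac12h_2\pm h_1]\le CM(v).
\end{equation}

Let $g$ be the convolution of $G\,\I_{\delta>3/8}$ with a mollifier supported in $B(0,\frac18)$. Then $g\in C_c^\infty(\Om)$, and $g$ and its first two derivatives are bounded by $CG$. Moreover $g\asymp G$ on $\{\delta\ge\frac12\}$, so $h_1+g\asymp WG$. Since $|L^*g|\le CG^*$ on $\R^d$, Lemma \ref{back} and \eqref{Q3} give
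\begin{equation}\label{I2}
|I[g]|\le CM(v).
\end{equation}

For $0<\eps\le\frac14$, let $k=\frac12h_1\,\psi(\delta/\eps)$, with $\psi$ as in the proof of Lemma \ref{flat}. Then $k\in C_c^{1,1}(\Om)$ and $0\le k\le\frac12h_1$. On $\Om$ we have $|L^*k|\le C_\eps G$, by \eqref{Q3}. Outside $\Om$ we have $L^*k(w)=\int k(y)\nu(w-y)\,dy\ge0$. For $z\in\bd$, the function $k$ is at least $ca(z)\eps^{\gamma_z-1}$ on a ball of radius $c\eps$ centered at $z+\frac\eps2n(z)$. Hence
\[
L^*k(z-sn(z))\ge ca(z)\,\eps^{\gamma_z-1-\alpha}\ge ca(z)\,\eps^{-1-\gmin},\qquad0<s<\eps .
\]
Since $J(z,-s)\ge1$, Lemma \ref{back} yields
\begin{equation}\label{I3}
I[k]\ge c\,\eps^{-\gmin}\int_{\bd}va\,d\sigma-C_\eps\int_\Om vG\,dy ,
\end{equation}
where $c$ does not depend on $\eps$.

Now put
\[
h_\pm=h_1+g\pm(\tfrac12h_2-k).
\]
Both functions lie between $\frac12h_1+g$ and $\frac32h_1+g$, so $h_\pm\asymp WG$. Fix $\eps$ so small that the boundary term in \eqref{I3} dominates those in \eqref{I1} and \eqref{I2}. This choice depends only on $\Lambda$ and the law of $Y$. We obtain
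\[
\pm I[h_\pm]+\int_{\bd}va\,d\sigma\le C\int_\Om vG\,dy\le C\int_\Om vh_\pm\,dy .
\]
In terms of the continuous functions $H_\pm(t)=\int_\Om u_th_\pm\,dy$, this says that
\[
\pm\big(H_\pm(t)-H_\pm(t')\big)+\int_{t'}^t\!\int_{\bd}u_sa\,d\sigma\,ds\le C\int_{t'}^tH_\pm(s)\,ds\qquad(0\le t'<t).
\]
Gronwall's inequality, applied forward in time to $H_+$ and backward in time to $H_-$, gives $H_+(t)\le e^{Ct}H_+(0)$ and $H_-(t)\ge e^{-Ct}H_-(0)$. This is the first estimate in \eqref{cons}. The second follows from the inequality for $H_+$ with $t'=0$ and $t=1$.
\end{proof}

\end{document}
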